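\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\dmu{\,d\mu}
\newcommand\dnu{\,d\nu}
\newcommand\dt{\,dt}
\newcommand\R{\mathbb R}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Doubling, Poincar\'e and Harnack without the Cauchy problem]{Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities without the Cauchy problem}
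\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elenius and Kinnunen that the parabolic Harnack inequality for Trudinger's equation is equivalent to volume doubling together with a Poincar\'e inequality. The two geometric conditions are obtained by testing the Harnack inequality only on solutions of the form $e^{at}v(x)$. No evolution problem has to be solved, and the reflexivity and compactness hypotheses of the original theorem disappear.
\end{abstract}

\maketitle

\section{Introduction}

Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC} proved that the heat equation on a complete Riemannian manifold satisfies a scale invariant Harnack inequality exactly when the volume is doubling and a Poincar\'e inequality holds. Elenius and Kinnunen \cite{EK} recently found the nonlinear version of this theorem. It concerns the doubly nonlinear equation
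\begin{equation}\label{eq:pde}
\partial_t(|u|^{p-2}u)-\Div(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,
\end{equation}
on a metric measure space. The Harnack inequality for \eqref{eq:pde} is due to Trudinger \cite{Tru} in Euclidean space. For doubling measures that support a Poincar\'e inequality, and solutions bounded away from zero, it was proved in \cite{KK,MM}.

To recover the geometry from the Harnack inequality, Elenius and Kinnunen solve a Cauchy problem for \eqref{eq:pde} and let its solutions play the part of the heat kernel. Their existence proof assumes that the Sobolev space is reflexive and, if $p\ne2$, that a Rellich--Kondrachov property holds. We observe that much simpler solutions suffice. The function $e^{\lambda t/(p-1)}v(x)$ solves \eqref{eq:pde} whenever $v\ge0$ solves
\begin{equation}\label{eq:ell}
-\Div(|\nabla v|^{p-2}\nabla v)+\lambda v^{p-1}=0,
\end{equation}
and solutions of \eqref{eq:ell} are found by minimizing a convex functional. This leads to the following result. The equivalence of (1) and (2) is \cite[Theorem 1.1]{EK}, here without the two additional hypotheses.

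\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $(X,d)$ be a complete geodesic space, and let $\mu$ be a Borel measure that is positive and finite on balls. The following are equivalent.
\begin{itemize}
\item[(1)] The measure $\mu$ is doubling and supports a $(1,p)$-Poincar\'e inequality, see \eqref{eq:doubling} and Definition~\ref{def:PI}.
\item[(2)] The parabolic Harnack inequality of Definition~\ref{def:PHI} holds.
\item[(3)] The Harnack inequality for \eqref{eq:ell} of Definition~\ref{def:EHI} holds.
\end{itemize}
The constants in each condition depend only on $p$ and the constants in either of the others.
\end{theorem}

Section~\ref{sec:PHI} shows that (1) implies (2). As in \cite{EK}, the ingredients are De Giorgi's iteration and the expansion of positivity, see also \cite{DGV}. Here one iteration gives both the upper and the lower bound. Positivity is expanded by one logarithmic estimate, in the tradition of \cite{Mos,Tru}; see \cite{GI} for a recent use of this device. The last step is the argument of Krylov and Safonov \cite{KS}, arranged as an absorption in the manner of \cite{GG}. In contrast to \cite{EK}, we need neither the Keith--Zhong theorem, nor annular decay, nor semicontinuous representatives of parabolic solutions.

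In Section~\ref{sec:sep} we check that (2) implies (3). Condition (3) is related to a theorem of Hebisch and Saloff-Coste \cite{HS}, by which the parabolic Harnack inequality on a manifold $M$ is equivalent to the elliptic one on $\R\times M$. Indeed, for $p=2$ a solution of \eqref{eq:ell} gives the harmonic function $e^{\sqrt\lambda s}v(x)$ on the product.

The main new step is the proof in Section~\ref{sec:VD} that (3) implies doubling. As noted in \cite{El}, earlier proofs of doubling iterate the Harnack inequality forward in time. In the linear elliptic theory, capacities at different scales are compared with the help of the symmetry of the Green function \cite{BM}, which is not available here. We use instead a hole-filling argument, in the spirit of \cite{Wid}, for the potential of a ball.

Section~\ref{sec:PI} treats the Poincar\'e inequality. The plan of first proving an inequality for zero boundary values and then using a $p$-harmonic replacement comes from \cite{EK}, and was carried over to general $p$-energies by Yang \cite{Ya}. For us the first step is a Caccioppoli estimate for \eqref{eq:ell}. The second takes one application of the Harnack inequality and Maz'ya's truncation method, with no H\"older estimate.

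Apart from basic properties of upper gradients, the only result that we quote is the Sobolev--Poincar\'e inequality \eqref{eq:SP}.

\section{Preliminaries}

\subsection{Geodesic spaces and doubling measures}
From now on $p$ and $(X,d,\mu)$ are as in Theorem~\ref{thm:main}, and $p'=p/(p-1)$. Balls are open, and $aB=B(x,ar)$ if $B=B(x,r)$. A disjoint family of balls is countable, so $X$ is separable. We call $\mu$ doubling if
\begin{equation}\label{eq:doubling}
\mu(2B)\le c_\mu\,\mu(B)\quad\text{for all balls }B.
\end{equation}
In that case closed bounded sets are compact. A cutoff function for $B(x,s)\subset B(x,s')$ is a $2/(s'-s)$-Lipschitz function $\eta$ with $0\le\eta\le1$ that equals $1$ on $B(x,s)$ and has support in $B(x,s')$.

\subsection{Upper gradients and Sobolev spaces}
For an open set $\Omega$, we write $N^{1,p}(\Omega)$ for the Newton--Sobolev space and $g_f$ for the minimal $p$-weak upper gradient of $f$, see \cite{BB,HKST}. The space $N^{1,p}_0(\Omega)$ consists of the functions in $N^{1,p}(X)$ that vanish almost everywhere outside $\Omega$. The following facts from \cite[Chapter 2 and Lemma 6.2]{BB} require neither doubling nor a Poincar\'e inequality.

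\emph{Locality.} We have $g_f=g_h$ almost everywhere on $\{f=h\}$, and $g_f=0$ almost everywhere on each level set of $f$.

\emph{Chain rule.} Along $p$-almost every curve $\gamma$, parametrized by arc length, $f\circ\gamma$ is absolutely continuous with $|(f\circ\gamma)'|\le g_f\circ\gamma$. Conversely, such a bound characterizes $p$-weak upper gradients in $L^p$. Hence upper gradients of sums, products and compositions can be estimated by one-variable calculus. For example, if $F$ is Lipschitz and piecewise $C^1$, then
\[
g_{F(h)-F(f)}\le\|F'\|_\infty\,g_{h-f}+|F'(h)-F'(f)|\,g_f .
\]
By locality and dominated convergence, $f\mapsto F(f)$ is therefore continuous on $N^{1,p}(B)$ for every ball $B$.

\emph{Lower semicontinuity.} A bounded sequence in $N^{1,p}(X)$ has a subsequence $(f_j)$ that converges weakly in $L^p(X)$ to some $f\in N^{1,p}(X)$ with $\|g_f\|_p\le\liminf\|g_{f_j}\|_p$. This rests on Mazur's lemma in $L^p$, and not on reflexivity of $N^{1,p}(X)$.

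\subsection{Poincar\'e inequalities}
The mean value of $f$ over $B$ is written $f_B=\dashint_Bf\dmu$.

\begin{definition}\label{def:PI}
The measure $\mu$ supports a $(1,p)$-Poincar\'e inequality if, for some $c_P>0$ and $\tau\ge1$, all balls $B=B(x,r)$ and all $f\in N^{1,p}(\tau B)$ satisfy
\[
\dashint_B|f-f_B|\dmu\le c_Pr\Bigl(\dashint_{\tau B}g_f^p\dmu\Bigr)^{1/p}.
\]
\end{definition}

Since $X$ is geodesic, condition (1) gives $\kappa>1$ and $c$, depending only on $p,c_\mu,c_P,\tau$, such that
\begin{equation}\label{eq:SP}
\Bigl(\dashint_B|f-f_B|^{\kappa p}\dmu\Bigr)^{1/\kappa}\le cr^p\dashint_Bg_f^p\dmu
\end{equation}
for all balls $B=B(x,r)$ and $f\in N^{1,p}(B)$, see \cite{HK} or \cite[Theorem 9.1.15]{HKST}.

\subsection{Parabolic Sobolev spaces}
For an interval $I$, the space $L^p(I;N^{1,p}(\Omega))$ is the usual Bochner space. Upper gradients are taken in the space variable, and $d\nu=d\mu\dt$. Suppose that (1) holds and that $B$ has radius $1$ and measure $1$. Put $\sigma=2-1/\kappa>1$. H\"older's inequality and \eqref{eq:SP}, applied at each time, give
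\begin{equation}\label{eq:parsob}
\int_{B\times I}|f|^{p\sigma}\dnu\le c\Bigl(\esssup_{t\in I}\int_B|f(t)|^p\dmu\Bigr)^{\sigma-1}\int_{B\times I}(g_f^p+|f|^p)\dnu .
\end{equation}

\section{Doubly nonlinear equation}

We use the notions of solution and of Harnack inequality from \cite{EK}. Only nonnegative solutions will occur.

\begin{definition}\label{def:sol}
Let $\Omega\subset X$ be open and let $I$ be a bounded open interval. A nonnegative $u\in L^p(I;N^{1,p}(\Omega))$ is a solution in $\Omega\times I$ if
\begin{equation}\label{eq:sol}
p\int_{\Omega\times I}u^{p-1}\partial_t\varphi\dnu\le\int_{\Omega\times I}(g_{u+\varphi}^p-g_u^p)\dnu
\end{equation}
whenever $\varphi\in L^p(I;N^{1,p}(\Omega))$, $\partial_t\varphi\in L^p(\Omega\times I)$ and the support of $\varphi$ lies in $\Omega\times I$.
\end{definition}

Our proofs are valid whether or not this support is required to be compact.

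\begin{definition}\label{def:PHI}
The parabolic Harnack inequality holds if there is $c_H$ such that every nonnegative solution in $B(x_0,4r)\times(t_0-(4r)^p,t_0+(4r)^p)$ satisfies
\[
\esssup_{Q^-}u\le c_H\essinf_{Q^+}u,
\]
where $Q^-=B(x_0,r)\times(t_0-r^p,t_0-2^{-p}r^p)$ and $Q^+=B(x_0,r)\times(t_0+2^{-p}r^p,t_0+r^p)$.
\end{definition}

Positive multiples of solutions are solutions. Moreover, nothing changes if we replace $d$ by $d/r$, $t$ by $(t-t_0)/r^p$, and $\mu$ by a constant multiple. We use this freely to normalize radii and measures.

\subsection{Energy estimate}
Let $F\colon[0,\infty)\to\R$ be nonincreasing, Lipschitz and piecewise $C^1$, with $F(b)=0$ for some $b>0$. Set
\[
\Phi(s)=(p-1)\int_s^b\zeta^{p-2}F(\zeta)\,d\zeta\ge0 .
\]
The next lemma is our only use of the equation in Section~\ref{sec:PHI}. The treatment of the time derivative follows Alt and Luckhaus \cite{AL}.

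\begin{lemma}\label{lem:energy}
Let $u$ be a solution in $B\times I$, where $B$ is a ball, and let $0\le\eta\le1$ be Lipschitz with compact support in $B$. Suppose that $|F(u)|^p\le|F'(u)|^{p-1}\Psi$ with $0\le\Psi\in L^1(B\times I)$. Then, in the sense of distributions on $I$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int_B\Phi(u)\eta^p\dmu+\frac12\int_B|F'(u)|g_u^p\eta^p\dmu\le c(p)\int_B\Psi g_\eta^p\dmu .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\xi\in C_0^\infty(I)$, $\theta>0$ and $\varphi=\theta F(u)\eta^p\xi\in L^p(I;N^{1,p}(B))$. For small $\delta>0$, the average $\varphi_\delta(t)=\delta^{-1}\int_t^{t+\delta}\varphi(s)\,ds$ is admissible in \eqref{eq:sol}. As a function of $s^{p-1}$, the function $\Phi(s)$ is convex with derivative $-F(s)$. Thus $(a^{p-1}-s^{p-1})F(s)\ge\Phi(s)-\Phi(a)$ for $a,s\ge0$, and
\begin{align*}
\int u^{p-1}\partial_t\varphi_\delta\dnu
&=\int\frac{u(t-\delta)^{p-1}-u(t)^{p-1}}{\delta}\,\varphi(t)\dnu\\
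&\ge\theta\int\frac{\Phi(u(t))-\Phi(u(t-\delta))}{\delta}\,\eta^p\xi(t)\dnu .
\end{align*}
Move the difference quotient to $\xi$ and let $\delta\to0$. Since $\varphi_\delta\to\varphi$ in $L^p(I;N^{1,p}(B))$, we get
\[
-p\theta\int\Phi(u)\eta^p\xi'\dnu\le\int(g_{u+\varphi}^p-g_u^p)\dnu .
\]
For small $\theta$, the chain rule gives
\[
g_{u+\varphi}\le(1-\theta|F'(u)|\eta^p\xi)g_u+\theta p|F(u)|\eta^{p-1}g_\eta\xi .
\]
Dividing by $p\theta$ and letting $\theta\to0$, we arrive at
\[
-\int\Phi(u)\eta^p\xi'\dnu+\int|F'(u)|g_u^p\eta^p\xi\dnu\le p\int|F(u)|g_u^{p-1}\eta^{p-1}g_\eta\xi\dnu .
\]
Young's inequality now yields \eqref{eq:energy}.
\end{proof}

As usual, \eqref{eq:energy} may be multiplied by a nonnegative Lipschitz function of $t$ and integrated between any two times outside a null set.

\section{Doubling and Poincar\'e imply parabolic Harnack}\label{sec:PHI}

Throughout this section we assume (1), and constants depend only on $p,c_\mu,c_P,\tau$ unless we say otherwise. For $z=(x,t)$, let $Q_\rho(z)=B(x,\rho)\times(t-\rho^p,t)$.

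\subsection{A De Giorgi lemma}

\begin{lemma}\label{lem:DG}
There is $\gamma_0>0$ with the following property. Let $u$ be a solution in $Q_\rho(z)$, and let $w=u-1$ or $w=2-u$. If $\dashint_{Q_\rho(z)}w_+^p\dnu\le\gamma_0$, then $w\le1$ almost everywhere in $Q_{\rho/2}(z)$.
\end{lemma}

\begin{proof}
Normalize so that $\rho=1$, $z=(x,0)$ and $\mu(B(x,1))=1$. Write $w_k=(w-k)_+$, and for $j\ge0$ set
\[
k_j=1-2^{-j},\qquad r_j=\tfrac12+2^{-j-1},\qquad Y_j=\int_{Q_{r_j}(z)}w_{k_j}^p\dnu .
\]
Fix $j$, and let $\delta=(k_{j+1}-k_j)/3$ and $k=k_j+\delta$. In this proof, $A\lesssim A'$ means $A\le c^{j+1}A'$.

We apply Lemma~\ref{lem:energy} with $F(u)=-w_k$ if $w=u-1$, and with $F(u)=w_k$ if $w=2-u$. In both cases we may take $\Psi=w_k^p$, and $|F'(u)|g_u^p=g_{w_k}^p$. The corner of $F$ lies in $[1,2]$. Hence $\Phi(u)$ is comparable to $w_k^2$ where $w_k\le2$, and to $w_k^p$ where $w_k>2$, with constants depending only on $p$. It follows that
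\[
w_{k+\delta}^p\lesssim\Phi(u)\lesssim w_{k-\delta}^p=w_{k_j}^p .
\]
Let $\eta$ be a cutoff function for $B(x,r_{j+1})\subset B(x,r_j)$. Let $0\le\xi(t)\le1$ vanish up to a time slightly later than $-r_j^p$, equal $1$ for $t\ge-r_{j+1}^p$, and satisfy $|\xi'|\lesssim1$. Multiplying \eqref{eq:energy} by $\xi^p$ and integrating, we find that $f=w_{k+\delta}\eta\xi$ satisfies
\[
\esssup_{-1<t<0}\int f(t)^p\dmu+\int_{Q_1(z)}(g_f^p+f^p)\dnu\lesssim Y_j .
\]
At points of $Q_{r_{j+1}}(z)$ where $w>k_{j+1}=k+2\delta$, we have $f\ge\delta$ and $f\ge w_{k_{j+1}}$. Therefore \eqref{eq:parsob} gives
\[
Y_{j+1}\le\delta^{-p(\sigma-1)}\int_{Q_1(z)}f^{p\sigma}\dnu\le c_1^{j+1}Y_j^\sigma
\]
with some $c_1>1$. If $\gamma_0$ is small, then $Y_j\le\gamma_0c_1^{-j/(\sigma-1)}$ by induction. So $Y_j\to0$, which is the claim.
\end{proof}

Taking $w=u-1$ and using homogeneity, we obtain
\begin{equation}\label{eq:sup}
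\esssup_{Q_{\rho/2}(z)}u\le c_0\Bigl(\dashint_{Q_\rho(z)}u^p\dnu\Bigr)^{1/p}.
\end{equation}

\subsection{Expansion of positivity}

\begin{proposition}\label{prop:EP}
For each $0<\alpha<1$ there is $0<\varepsilon<1$, depending also on $\alpha$, with the following property. If $u$ is a solution in $B(x,2\rho)\times(t-\rho^p,t+\rho^p)$, $k>0$ and
\[
\nu(\{u\ge k\}\cap Q_\rho(x,t))\ge\alpha\,\nu(Q_\rho(x,t)),
\]
then $u\ge\varepsilon k$ almost everywhere in $B(x,\rho)\times(t+(\rho/4)^p,t+\rho^p)$.
\end{proposition}

\begin{proof}
Normalize so that $\rho=k=1$, $t=0$ and $\mu(B(x,2))=1$. For $L\ge1$, let $\delta=e^{-L}$ and
\[
F(s)=\bigl((s+\delta)^{1-p}-1\bigr)_+,\qquad w=\Bigl(\log\frac1{u+\delta}\Bigr)_+ .
\]
Then $0\le w\le L$ and $|F'(u)|g_u^p=(p-1)g_w^p$, and we may take $\Psi=(p-1)^{1-p}$. Also,
\[
|\Phi(u)-(p-1)w|\le1+(p-1)\int_0^\infty\Bigl|\frac{\zeta^{p-2}}{(\zeta+\delta)^{p-1}}-\frac1{\zeta+\delta}\Bigr|\,d\zeta .
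\]
The last integral is finite, and by scaling it does not depend on $\delta$. Put $B=B(x,\frac32)$. If $\eta$ is a cutoff function for $B(x,1)\subset B$ or for $B\subset B(x,2)$, then Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:log}
\int w(t_2)\eta^p\dmu+\frac12\int_{t_1}^{t_2}\!\!\int g_w^p\eta^p\dmu\dt\le\int w(t_1)\eta^p\dmu+c
\end{equation}
for all $-1<t_1<t_2<1$ outside a null set.

The second cutoff function gives $\int_{B\times(0,1)}g_w^p\dnu\le cL$. For the first, the hypothesis lets us choose $t_1<0$ so that $w(t_1)=0$ on a subset of $B(x,1)$ of measure at least $\alpha/c_\mu$. Then, for almost every $t\in(0,1)$,
\[
L-w(t)_B\ge\int(L-w(t))\eta^p\dmu\ge\int(L-w(t_1))\eta^p\dmu-c\ge\frac{\alpha L}{c_\mu}-c .
\]
Where $u<\delta$ we have $w\ge L-\log2$. If $L$ is large, then $w-w(t)_B\ge\alpha L/(2c_\mu)$ at such points. By Chebyshev's inequality and \eqref{eq:SP},
\[
\nu\bigl(\{u<\delta\}\cap(B\times(0,1))\bigr)\le\frac{c}{(\alpha L)^p}\int_{B\times(0,1)}g_w^p\dnu\le c\alpha^{-p}L^{1-p}.
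\]
The cylinders $Q_{1/4}(y,s)$ with $y\in B(x,1)$ and $4^{-p}\le s\le1$ lie in $B\times(0,1)$ and have measure at least $1/c$. So, if $L$ is large enough in terms of $\alpha$, Lemma~\ref{lem:DG} applies in each of them to the solution $2u/\delta$ and the function $2-2u/\delta$. It shows that $u\ge\delta/2$ almost everywhere in $Q_{1/8}(y,s)$. These cylinders cover $B(x,1)\times(4^{-p},1)$.
\end{proof}

\subsection{Parabolic Harnack inequality}

\begin{theorem}\label{thm:PHI}
Condition (1) implies condition (2).
\end{theorem}

\begin{proof}
Let $u$ be as in Definition~\ref{def:PHI}, with $r=1$ and $t_0=0$, and let $m=\essinf_{Q^+}u$. For $0\le s\le\frac12$, put
\[
D_s=B(x_0,1+s)\times(-1-s,-2^{-p}),\qquad M(s)=\esssup_{D_s}u .
\]
Then $D_0=Q^-$, and $M(\frac12)<\infty$ by \eqref{eq:sup} with $\rho=1$. Fix $0<\alpha\le2^{-p-1}/c_\mu$ with $c_0\alpha^{1/p}\le\frac12$, and write the corresponding constant of Proposition~\ref{prop:EP} as $\varepsilon=2^{-\beta}$. We claim that
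\begin{equation}\label{eq:density}
\nu(\{u>c\rho^{-\beta}m\}\cap Q_\rho(z))\le\alpha\,\nu(Q_\rho(z))
\end{equation}
for all $z=(x,t)\in D_{1/2}$ and $0<\rho\le\frac12$.

Suppose that $u\ge k>0$ on a portion at least $\alpha$ of $Q_\rho(z)$. Let $\rho_j=2^j\rho$ and $s_j=t+\sum_{i<j}\rho_i^p$, and choose $n\ge0$ with $\frac14<\rho_n\le\frac12$. The cylinder $B(x,\rho_j)\times(s_j+(\rho_j/4)^p,s_{j+1})$ fills a portion at least $2^{-p-1}/c_\mu\ge\alpha$ of $Q_{\rho_{j+1}}(x,s_{j+1})$. Hence $n$ applications of Proposition~\ref{prop:EP} show that $u\ge\varepsilon^nk\ge\rho^\beta k$ on a portion at least $\alpha$ of $Q_{\rho_n}(x,s_n)$. Since $s_n\le t+\rho_n^p\le0$, this cylinder lies in $Q_2(x_0,0)$, and the two have comparable measures. One more application of the proposition, in $Q_2(x_0,0)$ and with $\alpha/c$ in place of $\alpha$, gives $m\ge\rho^\beta k/c$. This proves \eqref{eq:density}.

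Let $0<\rho\le\frac12-s$. The cylinders $Q_{\rho/2}(z)$ with $z\in D_s$ cover $D_s$, and $Q_\rho(z)\subset D_{s+\rho}$. By \eqref{eq:sup} and \eqref{eq:density},
\[
M(s)\le c_0\alpha^{1/p}M(s+\rho)+c\rho^{-\beta}m\le\tfrac12M(s+\rho)+c\rho^{-\beta}m .
\]
Take $\rho=\theta(\frac12-s)$, where $(1-\theta)^{-\beta}=\frac32$. Then the finite number $S=\sup_{0\le s<1/2}(\frac12-s)^\beta M(s)$ satisfies $S\le\frac34S+cm$. Thus $M(0)\le2^\beta S\le cm$.
\end{proof}

\section{Separated solutions and a Dirichlet problem}\label{sec:sep}

We now drop assumption (1). For $\lambda\ge0$, let
\[
E_\lambda(f,A)=\int_A(g_f^p+\lambda|f|^p)\dmu .
\]
We call $v\in N^{1,p}(\Omega)$ a $\lambda$-minimizer in $\Omega$ if $E_\lambda(v,\Omega)\le E_\lambda(v+\phi,\Omega)$ for all $\phi\in N_0^{1,p}(\Omega)$. This is the variational form of \eqref{eq:ell}. By locality, it passes to open subsets.

\begin{definition}\label{def:EHI}
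The Harnack inequality for \eqref{eq:ell} holds if there is $H\ge1$ such that, for $0\le\lambda\le r^{-p}$, every nonnegative $\lambda$-minimizer $v$ in $B(x_0,4r)$ satisfies
\begin{equation}\label{eq:EHI}
\esssup_{B(x_0,r)}v\le H\essinf_{B(x_0,r)}v .
\end{equation}
\end{definition}

This condition is also invariant under rescaling: when $d$ is replaced by $d/r$, the number $\lambda$ is replaced by $r^p\lambda$.

\begin{proposition}\label{prop:sep}
Condition (2) implies condition (3), with $H=e^{2/(p-1)}c_H$.
\end{proposition}

\begin{proof}
Let $v$ be as in Definition~\ref{def:EHI}, $B=B(x_0,4r)$ and $\phi\in N_0^{1,p}(B)$. For $0<\theta<1$ we have $g_{v+\theta\phi}^p\le(1-\theta)g_v^p+\theta g_{v+\phi}^p$. Comparing $v$ with $v+\theta\phi$ and letting $\theta\to0$, we get
\[
-p\lambda\int_Bv^{p-1}\phi\dmu\le\int_B(g_{v+\phi}^p-g_v^p)\dmu .
\]
By homogeneity, the same holds for $u(t)=e^{\lambda t/(p-1)}v$ in place of $v$. Given a test function $\varphi$, take $\phi=\varphi(t)$ and integrate in time. Since $\partial_tu^{p-1}=\lambda u^{p-1}$, an integration by parts gives \eqref{eq:sol}. So $u$ is a solution, and we apply Definition~\ref{def:PHI} with $t_0=0$, noting that $|\lambda t|\le1$ on $Q^\pm$.
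\end{proof}

The minimizers that we need come from the direct method.

\begin{lemma}\label{lem:exist}
Let $f\in N^{1,p}(X)$ with $0\le f\le1$, and let $\Omega$ be open. Suppose that $\lambda>0$, or that $\lambda=0$ and $\Omega$ is bounded. Then $E_\lambda(\cdot,X)$ attains its minimum over $f+N_0^{1,p}(\Omega)$ at a function $h$ with $0\le h\le1$. This function is a $\lambda$-minimizer in $\Omega$.
\end{lemma}

\begin{proof}
Truncation does not increase the energy, so there is a minimizing sequence with values in $[0,1]$. It is bounded in $N^{1,p}(X)$. The constraints are preserved under weak convergence in $L^p$, and lower semicontinuity gives $h$. The last claim follows from locality.
\end{proof}

We call $h$ a $\lambda$-replacement of $f$ in $\Omega$. For the rest of the paper we assume (3), and constants depend only on $p$ and $H$. We record two simple consequences.

\begin{lemma}\label{lem:char}
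If $\chi_A$ agrees almost everywhere with a function in $N^{1,p}(X)$, then $\mu(A)=0$ or $\mu(X\setminus A)=0$.
\end{lemma}

\begin{proof}
By locality the function has zero gradient, so it is a $0$-minimizer in every ball. Apply \eqref{eq:EHI} in large balls.
\end{proof}

For a nonnegative $1$-minimizer $v$ in $\Omega$, let $v^*(x)=\lim_{\rho\to0}\essinf_{B(x,\rho)}v$ for $x\in\Omega$. If $\rho\le1$ and $B(x,4\rho)\subset\Omega$, then \eqref{eq:EHI} shows that any two values of $v^*$ in $B(x,\rho)$ differ by a factor of at most $H$. By separability, it also shows that $H^{-1}v^*\le v\le Hv^*$ almost everywhere in $\Omega$.

\begin{lemma}\label{lem:chain}
Let $v$ be a nonnegative $1$-minimizer in $\Omega$, let $0<\delta\le1$, and put $n=\log_{7/6}H$.
\begin{itemize}
\item[(a)] Let $\gamma\colon[0,\ell]\to X$, $\ell\le4$, be a unit speed geodesic with $B(\gamma(t),\delta+t)\subset\Omega$ for all $t$. Then $v^*(\gamma(0))$ and $v^*(\gamma(\ell))$ differ by a factor of at most $c\delta^{-n}$.
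\item[(b)] If $\Omega=B(x_0,s)$ with $s\le4$, then $v^*(y)\le c\delta^{-2n}v^*(y')$ for all $y,y'\in B(x_0,s-\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Using the ball $B(\gamma(t),(\delta+t)/5)$, we can increase $t$ by up to $(\delta+t)/6$ at the cost of a factor $H$. A full step multiplies $\delta+t$ by $7/6$, so at most $1+\log_{7/6}(5/\delta)$ steps are needed. This proves (a). For (b), apply (a) to geodesics from $y$ and from $y'$ to $x_0$.
\end{proof}

\section{Parabolic Harnack implies doubling}\label{sec:VD}

Let $v$ be the potential of a ball, and let $m$ be its infimum over a surrounding annulus. The energy of $v$ in the annulus is at least $m^p$ times the measure of the annulus, and we look for a matching upper bound. The difficulty is that $v$ is not known to be comparable to $m$ on spheres, since a Harnack chain between two points of a sphere may have to cross the ball. For a replacement of $v$, chains may pass through the centre. So the replacement is controlled by $m$ except in a thin boundary layer, and we choose a layer in which $v$ has little energy.

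\begin{theorem}\label{thm:VD}
Condition (3) implies that $\mu$ is doubling.
\end{theorem}

\begin{proof}
Write $B_s=B(x_0,s)$, $A=B_4\setminus B_2$ and $E=E_1$. By rescaling, it suffices to prove that $\mu(A)\le c\mu(B_2)$, and we may assume that $\mu(A)>0$. Let $K=\{x:d(x,x_0)\le1\}$. By Lemma~\ref{lem:exist}, there is a function $0\le v\le1$ that minimizes $E(\cdot,X)$ among functions equal to $1$ almost everywhere on $K$. It is a $1$-minimizer in $X\setminus K$. With $n$ as in Lemma~\ref{lem:chain}, set
\[
m=\essinf_Av,\qquad J(s)=E(v,X\setminus B_s),\qquad q=(3n+1)p,\qquad N=(1+p')q .
\]

\emph{Step 1: the choice of a radius.} The function $J$ is nonincreasing and left continuous. Hence $(s-1)^NJ(s)$ attains its maximum $S$ over $[1,2]$, at a point that we denote by $s=1+a$. If $S=0$, then $v=\chi_K$ almost everywhere, contrary to Lemma~\ref{lem:char}. So $a>0$ and $J(s)>0$. Let $0<\delta\le a/4$, and consider the layer $L=B_s\setminus B_{s-2\delta}$. By maximality,
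\begin{equation}\label{eq:layer}
\begin{gathered}
J(1+\tfrac a2)\le2^NJ(s),\\
E(v,L)=J(s-2\delta)-J(s)\le\Bigl(\Bigl(1-\frac{2\delta}a\Bigr)^{-N}-1\Bigr)J(s)\le c\,\frac\delta a\,J(s).
\end{gathered}
\end{equation}

\emph{Step 2: the replacement.} Let $h$ be a $1$-replacement of $v$ in $B_s$. We may assume that $h\le v$. Indeed, $\max\{h,v\}=1$ on $K$, so its energy is at least that of $v$. By locality, the energies of $\max\{h,v\}$ and $\min\{h,v\}$ add up to those of $h$ and $v$. Thus $\min\{h,v\}$ is also a $1$-replacement.

If $1-\eta_0$ is a cutoff function for $B_{1+a/2}\subset B_s$, then $\eta_0v$ competes with $h$. Together with \eqref{eq:layer}, this gives
\begin{equation}\label{eq:Eh}
E(h,X)\le E(\eta_0v,X)\le ca^{-p}J(1+\tfrac a2)\le ca^{-p}J(s).
\end{equation}

Given $y\in A$, let $y'$ be the point at distance $1+\delta$ from $x_0$ on a geodesic from $x_0$ to $y$. Lemma~\ref{lem:chain}(a) applies to $v$ in $X\setminus K$ along the part of this geodesic from $y'$ to $y$. Hence $h^*(y')\le v^*(y')\le c\delta^{-n}v^*(y)$. Since $y'\in B_{s-\delta}$, we can apply Lemma~\ref{lem:chain}(b) to $h$ and take the infimum over $y$. The result is
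\begin{equation}\label{eq:hsmall}
h\le c\delta^{-3n}m\quad\text{almost everywhere in }B_{s-\delta}.
\end{equation}

Let $\phi=\eta h$, where $1-\eta$ is a cutoff function for $B_{s-2\delta}\subset B_{s-\delta}$. Then $\phi=0$ in $B_{s-2\delta}\supset K$ and $\phi=v$ outside $B_s$. Since $g_\phi\le g_h+2\delta^{-1}h\chi_{B_{s-\delta}}$, it follows from \eqref{eq:Eh} and \eqref{eq:hsmall} that
\begin{equation}\label{eq:Ephi}
E(\phi,X)\le ca^{-p}J(s)+c\delta^{-q}m^p\mu(B_2).
\end{equation}

\emph{Step 3: filling the hole.} For $0<\theta<1$, the function $v-\theta\phi$ competes with $v$. It equals $v$ in $B_{s-2\delta}$ and $(1-\theta)v$ outside $B_s$. By Minkowski's inequality on $L$,
\[
E(v,L)+J(s)\le\bigl(E(v,L)^{1/p}+\theta E(\phi,L)^{1/p}\bigr)^p+(1-\theta)^pJ(s).
\]
Equality holds at $\theta=0$, and differentiation there gives
\[
J(s)^p\le E(v,L)^{p-1}E(\phi,L).
\]
We insert \eqref{eq:layer} and \eqref{eq:Ephi} and divide by $J(s)^{p-1}$ to obtain
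\[
J(s)\le c_2\Bigl(\frac\delta a\Bigr)^{p-1}\bigl(a^{-p}J(s)+\delta^{-q}m^p\mu(B_2)\bigr).
\]
Now choose $\delta=\varepsilon a^{1+p'}$, where $0<\varepsilon\le\frac14$ is a constant with $c_2\varepsilon^{p-1}\le\frac12$. Then $(\delta/a)^{p-1}a^{-p}=\varepsilon^{p-1}$, and the first term on the right can be absorbed. What remains is $J(s)\le ca^{-N}m^p\mu(B_2)$, that is, $S\le cm^p\mu(B_2)$. In particular $m>0$, and
\[
m^p\mu(A)\le J(2)\le S\le cm^p\mu(B_2).
\]
Dividing by $m^p$ completes the proof.
\end{proof}

\section{Parabolic Harnack implies Poincar\'e inequality}\label{sec:PI}

We start with zero boundary values. The proof uses the classical principle that a positive solution of \eqref{eq:ell} controls the first Dirichlet eigenvalue.

\begin{proposition}\label{prop:Fr}
Assume (3), and let $B=B(x_0,r)$ with $5B\ne X$. Then every bounded $f\in N_0^{1,p}(B)$ satisfies
\[
\int_B|f|^p\dmu\le cr^p\int_Bg_f^p\dmu .
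\]
\end{proposition}

\begin{proof}
We may assume that $r=1$ and $f\ge0$. Let $\eta$ be a cutoff function for $4B\subset5B$, and let $h$ be a $1$-replacement of $\eta$ in $4B$. If $\essinf_Bh=0$, then $h=0$ almost everywhere in $4B$ by \eqref{eq:EHI} and Lemma~\ref{lem:chain}(b), so that $\eta-h=\chi_{4B}$. This contradicts Lemma~\ref{lem:char}, because $5B\neq X$ implies $\mu(X\setminus4B)>0$. Thus $\essinf_Bh>0$.

For small $\theta>0$, we compare $h$ with $(1-\theta f^p)h$, which has the $p$-weak upper gradient $(1-\theta f^p)g_h+\theta pf^{p-1}hg_f$. Differentiating at $\theta=0$ and using Young's inequality, we get
\[
\int_Bf^ph^p\dmu\le\int_B\bigl(pf^{p-1}g_h^{p-1}hg_f-f^pg_h^p\bigr)\dmu\le c\int_Bh^pg_f^p\dmu .
\]
By \eqref{eq:EHI}, the weight $h^p$ can be cancelled.
\end{proof}

\begin{theorem}\label{thm:PI}
Condition (3) implies a $(1,p)$-Poincar\'e inequality with $\tau=20$.
\end{theorem}

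\begin{proof}
Let $B=B(x_0,r)$ and $f\in N^{1,p}(20B)$. By Theorem~\ref{thm:VD} and H\"older's inequality, it is enough to find a number $m$ with
\begin{equation}\label{eq:pp}
\int_B|f-m|^p\dmu\le cr^p\int_{20B}g_f^p\dmu .
\end{equation}

Suppose first that $20B\ne X$. We claim that every $w\in N^{1,p}(20B)$ with $0\le w\le1$ satisfies
\begin{equation}\label{eq:twosets}
\min\bigl\{\mu(\{w=0\}\cap B),\,\mu(\{w=1\}\cap B)\bigr\}\le cr^p\int_{4B}g_w^p\dmu .
\end{equation}
After multiplying by a cutoff function for $4B\subset5B$, we may assume that $w\in N^{1,p}(X)$. Let $h$ be a $0$-replacement of $w$ in $4B$. Both $h$ and $1-h$ are nonnegative $0$-minimizers in $4B$, and one of them has essential supremum at least $\frac12$ in $B$. By \eqref{eq:EHI}, that one is at least $1/(2H)$ almost everywhere in $B$. Hence $|w-h|\ge1/(2H)$ almost everywhere on one of the two sets in \eqref{eq:twosets}. On the other hand, Proposition~\ref{prop:Fr} in $4B$ and the minimality of $h$ give
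\[
\int_{4B}|w-h|^p\dmu\le cr^p\int_{4B}(g_w+g_h)^p\dmu\le cr^p\int_{4B}g_w^p\dmu .
\]
This proves \eqref{eq:twosets}.

Now we use Maz'ya's truncation method, see \cite{HK}. Let $m$ be a median of $f$ in $B$. For $k\in\mathbb Z$, the function $w=\min\{2^{-k}(f-m-2^k)_+,1\}$ vanishes on at least half of $B$. So \eqref{eq:twosets} gives
\[
2^{kp}\mu(\{f-m\ge2^{k+1}\}\cap B)\le cr^p\int_{4B\cap\{2^k<f-m<2^{k+1}\}}g_f^p\dmu .
\]
Summation over $k$ bounds $\int_B(f-m)_+^p\dmu$ as required. The same argument for $-f$ completes the proof of \eqref{eq:pp} in this case.

Finally, suppose that $20B=X$. We may assume that $\rho=\frac1{50}\diam X$ is positive. Then $\rho\le r$, and no ball of radius $20\rho$ equals $X$. By doubling, $X$ is covered by at most $c$ balls $B(y_i,\rho/2)$. The first case gives numbers $m_i$ with
\[
\int_{B(y_i,\rho)}|f-m_i|^p\dmu\le cr^p\int_Xg_f^p\dmu .
\]
If $B(y_i,\rho/2)$ meets $B(y_j,\rho/2)$, then $B(y_i,\rho)\cap B(y_j,\rho)$ contains a ball of radius $\rho/2$ and so has measure at least $\mu(X)/c$. Hence $|m_i-m_j|^p\mu(X)\le cr^p\int_Xg_f^p\dmu$. Since $X$ is connected and the number of balls is bounded, such an estimate holds for all $i$ and $j$. Summing over the balls gives \eqref{eq:pp} with $m=m_1$.
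\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:PHI} shows that (1) implies (2), and Proposition~\ref{prop:sep} shows that (2) implies (3). By Theorems~\ref{thm:VD} and~\ref{thm:PI}, (3) implies (1). In each implication the new constants depend only on $p$ and the given ones.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{BM} M.~T. Barlow and M.~Murugan, \emph{Stability of the elliptic Harnack inequality}, Ann. of Math. (2) 187 (2018), 777--823.

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, 2011.

\bibitem{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack estimates for quasi-linear degenerate parabolic differential equations}, Acta Math. 200 (2008), 181--209.

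\bibitem{El} T.~Elenius, \emph{Characterization of intrinsic parabolic Harnack inequalities for doubly nonlinear equations of slow diffusion type}, arXiv:2610.32496 (2026).

\bibitem{EK} T.~Elenius and J.~Kinnunen, \emph{Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation}, arXiv:2605.27665 (2026).

\bibitem{GG} M.~Giaquinta and E.~Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. 148 (1982), 31--46.

\bibitem{Gri} A.~Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. 182 (1991), 55--87.

\bibitem{GI} J.~Guerand and C.~Imbert, \emph{Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations}, arXiv:2102.04105 (2021).

\bibitem{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{HS} W.~Hebisch and L.~Saloff-Coste, \emph{On the relation between elliptic and parabolic Harnack inequalities}, Ann. Inst. Fourier 51 (2001), 1437--1481.

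\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{KK} J.~Kinnunen and T.~Kuusi, \emph{Local behaviour of solutions to doubly nonlinear parabolic equations}, Math. Ann. 337 (2007), 705--728.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{MM} N.~Marola and M.~Masson, \emph{On the Harnack inequality for parabolic minimizers in metric measure spaces}, Tohoku Math. J. (2) 65 (2013), 569--589.

\bibitem{Mos} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{SC} L.~Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no.~2, 27--38.

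\bibitem{Tru} N.~S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968), 205--226.

\bibitem{Wid} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\bibitem{Ya} M.~Yang, \emph{Elliptic Harnack inequality and Poincar\'e inequality for $p$-energies on metric measure spaces}, arXiv:2606.16405 (2026).

\end{thebibliography}

\end{document}
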